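\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\baselineskip=15pt
\title{{\bf Supersymmetric Extensions of the Short Pulse Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

With a Wadati--Konno--Ichikawa connection in which fermions carry half the degree of bosons, we construct integrable supersymmetric Short Pulse and Elastic Beam equations. The real, complex and coupled complex equations acquire $N=1$, $2$ and $4$ supersymmetries. They descend from polynomial Hamiltonian Short Pulse systems with $N=2$, $4$ and $8$ local, linearly realized supersymmetries. Every system has a zero curvature representation and infinitely many local conservation laws and commuting symmetries.
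\bigskip

\noindent {\it PACS:} 02.30.Ik; 02.30.Jr; 11.30.Pb

\noindent {\it Keywords:} Short pulse equation; Supersymmetry; Integrable models

\section{Introduction}

Fermions can be added to an integrable equation in two ways, both familiar from the Korteweg--de Vries equation. A super extension, such as Kupershmidt's \cite{Kup}, only has to remain integrable. A supersymmetric extension, such as that of Manin, Radul and Mathieu \cite{MR,Mathieu}, must also be invariant under an odd transformation whose square is a translation. Replacing the field by an even superfield always gives such an invariance, but this extension is called trivial because the fermions drop out of the bosonic equation (compare \cite{Mathieu,Becker}).

We are concerned with the Short Pulse (SP) equation
\begin{equation}
u_{xt}=u+\tfrac12\left(|u|^2u_x\right)_x\;,\label{SP}
\end{equation}
and the Elastic Beam (EB) equation
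\begin{equation}
u_t=\left[\frac{u_{xx}}{(1+|u_x|^2)^{3/2}}\right]_x\;.\label{EB}
\end{equation}
For real $u$, equation (\ref{SP}) describes pseudospherical surfaces \cite{Rabello} and ultra short optical pulses \cite{SW}. Its zero curvature (ZC) representation \cite{SS} is of the Wadati--Konno--Ichikawa (WKI) type \cite{WKI}, and (\ref{EB}) belongs to the same hierarchy \cite{Bru05}. For complex $u$ we have the complex SP equation \cite{Feng15}, which becomes the Dimakis--M\"uller-Hoissen--Matsuno system \cite{DM,Mat11} when $u$ and $\bar u$ are taken as independent. For quaternionic $u$ we have the coupled complex SP equation \cite{Feng15}. Other relatives are Feng's system \cite{Feng12},
\begin{equation}
u_{xt}=u+uu_x^2+\tfrac12(u^2+v^2)u_{xx}\;,\qquad v_{xt}=v+vv_x^2+\tfrac12(u^2+v^2)v_{xx}\;,\label{Feng}
\end{equation}
and the modified SP equations \cite{Sak16,Mat16}.

Brunelli \cite{Bru17} obtained super extensions of the two-component SP and EB equations from the $\mathrm{osp}(1,2)$ WKI scheme of Erbay and Oguz. Li and Li \cite{LiLi} later found Hamiltonian structures and conservation laws for a super WKI hierarchy. As stressed in \cite{Bru17}, the equations obtained there are not supersymmetric, and the construction of a supersymmetric SP equation was left open. We know of no later solution.

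Here we solve this problem, for extended supersymmetry as well. For a real even superfield $\Phi$, with $D=\partial_\theta+\theta\partial_x$ and $r=(1+\Phi_x^2)^{1/2}$, our $N=1$ SP and EB equations are
\begin{align}
\Phi_{xt}&=\Phi+\frac16\left(\Phi^3\right)_{xx}+\left[\frac{\Phi_x\,D\Phi\left(D\Phi_t-\frac12\Phi^2D\Phi_x\right)}{(1+r)^2}\right]_x\;,\label{susySP}\\[5pt]
\Phi_t&=\left[\frac{\Phi_{xx}}{r^3}+\frac{3\,\Phi_{xx}\,D\Phi\,D\Phi_x}{2r^5(1+r)}\right]_x\;.\label{susyEB}
\end{align}
The complex and quaternionic equations (\ref{SP}) and (\ref{EB}) get $N=2$ and $N=4$ extensions with no additional bosons. We prove that no local change of variables makes these SP extensions trivial. All of them come from polynomial Hamiltonian systems with $N=2$, $4$ and $8$ supersymmetries, the first of which extends (\ref{Feng}).

Several of our tools come from other settings. Supersymmetry as a flow of half-integer degree appears in the work of Aratyn, Gomes and Zimerman \cite{AGZ}. The $\mathbb Z_4$ grading and the splitting of the superalgebra used below are those of the Pohlmeyer reduction of superstrings by Grigoriev and Tseytlin \cite{GT}. The supersymmetries of those relativistic models were studied in \cite{Schmidtt,GI,HM}; in the largest case they act nonlocally on some fields. Our constraint on the connection and our compensating terms imitate the Virasoro condition, $\kappa$-symmetry and light-cone gauges of the superstring \cite{AF}. Reciprocal transformations were applied to other supersymmetric equations in \cite{LPT}. The new step is a WKI scheme built from these ingredients, in which the supersymmetries are local and linear.

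Section \ref{scheme} sets up the scheme and shows when its flows commute. Sections \ref{hier} and \ref{poly} derive the supersymmetries, the EB hierarchy and the SP systems with $N=2,4,8$. Section \ref{minimal} reduces them to extensions of (\ref{SP}) and (\ref{EB}), and Section \ref{superspace} puts the real case in superspace. Section \ref{concl} contains our conclusions.

\section{$\mathbf{sl(2|2;\F)}$ WKI Equations}\label{scheme}

Let $\F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, of real dimension $d=1,2,4$. Fields have Grassmann valued components along the standard basis of $\F$, and a bar conjugates only the basis. Thus $\overline{\xi\eta}=-\bar\eta\bar\xi$ when $\xi$ and $\eta$ are odd. We write $\xi\cdot\eta=\re(\bar\xi\eta)$.

We use $4\times4$ matrices over $\F$ with even entries in the two diagonal $2\times2$ blocks and odd entries elsewhere. Put
\[
\Sigma=\mathrm{diag}(1,-1,1,-1)\;,\quad \Gamma=\mathrm{diag}(1,-1,-1,1)\;,\quad K=\Sigma\Gamma\;.
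\]
The supertrace $\str X=\re\tr(KX)$ is cyclic. It vanishes on $I$, $\Sigma$ and $\Gamma$, and $\str K=4$. A Hermitian matrix is the sum of a real combination of $I,K,\Sigma,\Gamma$ and of three matrices $U\in\mathfrak b$, $\Psi\in\mathfrak f$, $\epsilon\in\mathfrak s$, with entries
\[
U+\Psi+\epsilon=\begin{pmatrix}0&u_1&\epsilon_1&\psi_2\\ \bar u_1&0&\bar\psi_1&\bar\epsilon_2\\ \bar\epsilon_1&\psi_1&0&u_2\\ \bar\psi_2&\epsilon_2&\bar u_2&0\end{pmatrix}\;.
\]
The space $\mathfrak b$ anticommutes with both $\Sigma$ and $\Gamma$. The space $\mathfrak f$ anticommutes with $\Sigma$ and commutes with $\Gamma$, and $\mathfrak s$ does the opposite. The commutator of two elements of $\mathfrak f$, or of two elements of $\mathfrak s$, is Hermitian and diagonal. Taking supertraces against $I$, $\Sigma$ and $\Gamma$ gives
\begin{align}
[X,X']&\equiv2\langle X,X'\rangle\Gamma\;,& \langle X,X'\rangle&=\tfrac14\str(\Sigma XX')\;,& X,X'&\in\mathfrak f\;,\label{ff}\\
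[\epsilon',\epsilon]&\equiv c\,\Sigma\;,& c&=\epsilon_1'\cdot\epsilon_1-\epsilon_2'\cdot\epsilon_2\;,& \epsilon,\epsilon'&\in\mathfrak s\;.\label{ss}
\end{align}
The form $\langle\ ,\ \rangle$ is antisymmetric. The symbol $\equiv$ means equality up to real multiples of the central element $I$.

The spectral parameter is $\mu$; the usual one is $\lambda=\mu^2$. We consider series $X=\sum X_j\mu^j$ in which $X_j$ is block diagonal for even $j$ and block off-diagonal for odd $j$. The operation $X^*=\sum(-1)^{j(j+1)/2}X_j^\dagger\mu^j$ reverses products. Our loop algebra consists of the series with $X^*=-X$ and $\str X=0$. The spatial part of the connection is
\begin{equation}
\A=\mu^2\Pi+\mu\Psi_x\;,\qquad \Pi=\Sigma+q\Gamma+U_x\;,\qquad q=\tfrac14\left(|u_{2,x}|^2-|u_{1,x}|^2\right)\;.\label{A}
\end{equation}
In \cite{Bru17} bosons and fermions multiply the same power of the spectral parameter. Here they do not. The function $q=-\frac18\str U_x^2$ is chosen so that
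\[
\Pi^2=\Delta I\;,\qquad \Delta=1+q^2+\tfrac12\left(|u_{1,x}|^2+|u_{2,x}|^2\right)\;.
\]
Consequently, for every $S\in\mathfrak s$ the matrix
\begin{equation}
\kappa(S)=\tfrac12\{\Pi,\Sigma S\}=S+\tfrac12\Sigma[S,U_x]\label{kappa}
\end{equation}
commutes with $\Pi$. Normalizing the columns of $\Delta^{1/2}+\Pi\Sigma$ gives a block diagonal unitary matrix $g_0$ with $g_0^{-1}\Pi g_0=\Delta^{1/2}\Sigma$. Then $g_0^{-1}\kappa(S)g_0$ lies in $\mathfrak s$, and (\ref{ss}) shows that
\begin{equation}
[\kappa(S),\kappa(S')]\equiv\hbox{a real multiple of }\Pi\;.\label{kk}
\end{equation}

A function is called local if it depends on finitely many $x$ derivatives of the fields, smoothly on $U_x$ and polynomially on the others. Following Drinfeld and Sokolov \cite{DS}, there is a series $g=g_0(I+\sum_{j\ge1}g_j\mu^{-j})$ with local coefficients such that
\[
\mathbb L=g^{-1}\A g-g^{-1}g_x
\]
commutes with $\Sigma$. Indeed, at each order we choose $g_j$, anticommuting with $\Sigma$, so that $\Delta^{1/2}[\Sigma,g_j]$ cancels the part of the known terms that anticommutes with $\Sigma$. The series $M=g\Sigma g^{-1}=\sum_{j\ge0}M_j\mu^{-j}$ satisfies
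\[
M_x=[\A,M]\;,\qquad M^2=I\;,\qquad \str M=0\;,\qquad M_0=\Delta^{-1/2}\Pi\;.
\]
The first two relations give the recursion
\begin{equation}
2M_0M_j=\Delta^{-1/2}\left(M_{j-2,x}-[\Psi_x,M_{j-1}]\right)-\sum_{i=1}^{j-1}M_iM_{j-i}\;,\qquad M_{-1}=0\;.\label{rec}
\end{equation}
Since $M^*$ obeys the same relations, $M^*=M$. Hence $\mu^{4k+2}M$ is in the loop algebra, and $M_{4k}$ and $M_{4k+1}$ are Hermitian.

We now describe the time part. A Laurent polynomial $\B$ in the loop algebra, with local coefficients, is called admissible if
\begin{gather}
\B=\mathbb P+h\A+\mu\kappa(S)+\sum_{j\le0}C_j\mu^j\;,\label{adm1}\\
\B_x+[\B,\A]\in\mathcal T=\mu\,\mathfrak f+\mu^2\left(\mathfrak b+\mathbb R\Gamma+\mathbb RI\right)\;,\label{adm2}
\end{gather}
where $\mathbb P$ is $0$ or $\mu^{4k+2}M$, $h$ is a real function and $S\in\mathfrak s$. The ZC condition is
\begin{equation}
\A_s-\B_x+[\A,\B]\equiv0\;,\label{zc}
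\end{equation}
that is, flatness in the quotient of the loop algebra by its central elements $\mathbb R\mu^2I$. Its $\mathfrak f$ and $\mathfrak b$ parts are equations for $\Psi_{xs}$ and $U_{xs}$.

The remaining $\Gamma$ part follows from these two. To see this, note that the $\mu^2$ coefficient of (\ref{zc}) is
\[
\Pi_s-(h\Pi)_x-[\kappa(S),\Psi_x]-[C_0,\Pi]\;.
\]
Its supertrace against $\Pi$ vanishes, because $\str\Pi^2=0$ and $[\Pi,\kappa(S)]=0$. But $\str(\Pi\Gamma)=4$ and $\str\Pi=0$, so no multiple of $\Gamma$ can be left over.

Every admissible flow satisfies $M_s=[\B,M]$. Indeed, $X=M_s-[\B,M]$ obeys $X_x=[\A,X]$ and $\{X,M\}=0$, so its leading coefficient both commutes and anticommutes with $\Pi$.

The flows also have common conservation laws. For any variation we have
\begin{equation}
\delta\str(\Sigma\mathbb L)=\str(M\delta\A)-\left(\str\Sigma g^{-1}\delta g\right)_x\;,\label{var}
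\end{equation}
while (\ref{zc}) gives $\str(M\A_s)=(\str M\B)_x$. Therefore
\begin{equation}
E_k=-\hbox{coefficient of }\mu^{2-4k}\hbox{ in }\str(\Sigma\mathbb L)\;,\qquad k\ge1\;,\label{Ek}
\end{equation}
are local conserved densities of all admissible flows.

Finally we show that {\it two admissible flows commute if their matrices $\B$ and $\B'$ commute at zero fields}. Let
\[
\mathbb G=\B'_s-\B_{s'}+[\B',\B]\;.
\]
This is a local Laurent polynomial for every pair considered below, because only the SP matrix contains undifferentiated fields, and all other flows determine $U_s$ and $\Psi_s$ locally. By hypothesis $\mathbb G$ vanishes at zero fields. From (\ref{zc}),
\begin{equation}
\mathbb G_x+[\mathbb G,\A]\equiv[\partial_s,\partial_{s'}]\A\in\mathcal T\;.\label{G}
\end{equation}
Write $\B=\mathbb P+h\A+\mathbb V$, and likewise for $\B'$. The terms with $\mathbb P$ and $\mathbb P'$ cancel in $\mathbb G$ because $M_s=[\B,M]$. Using (\ref{zc}) once more,
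\[
\mathbb G\equiv(h'_s-h_{s'}+h'h_x-hh'_x)\A+h'\mathbb V_x-h\mathbb V'_x+\mathbb V'_s-\mathbb V_{s'}+[\mathbb V',\mathbb V]\;.
\]
By (\ref{kk}), $\mathbb G\equiv\ell\A+\sum_{j\le1}G_j\mu^j$, with $\ell$ real and the sum finite. Now read (\ref{G}) order by order, recalling that a local function with zero $x$ derivative is constant. Starting from the lowest power, we get $G_{j,x}=0$ and hence $G_j=0$ for $j\le0$. At order $\mu$ the $\mathfrak s$ part of $G_1$ vanishes in the same way. At order $\mu^3$ we have $[G_1,\Pi]=0$ with $G_1\in\mathfrak f$, which forces $[G_1,\Sigma]=0$ and $G_1=0$. The $\Sigma$ part at order $\mu^2$ then gives $\ell_x=0$, so $\ell=0$. Thus $\mathbb G\equiv0$, and the flows commute on $U_x$ and $\Psi_x$. When both are local, their commutator on $U$ and $\Psi$ is constant, and therefore zero.

\section{Supersymmetry and Elastic Beam Hierarchy: $N=2,4,8$}\label{hier}

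The simplest admissible matrix is $\B=\mu\kappa(\epsilon)$ with constant $\epsilon\in\mathfrak s$. Condition (\ref{adm2}) follows from (\ref{ff}) and (\ref{kappa}), and the flow is
\begin{equation}
\delta_\epsilon U=[\epsilon,\Psi]\;,\qquad \delta_\epsilon\Psi=\tfrac12\Sigma[\epsilon,U_x]\;.\label{susy}
\end{equation}
On either field $X=U,\Psi$, the Jacobi identity gives $[\delta_\epsilon,\delta_{\epsilon'}]X=\frac12\Sigma[[\epsilon',\epsilon],X_x]$. By (\ref{ss}),
\begin{equation}
[\delta_\epsilon,\delta_{\epsilon'}]=\left(\epsilon_1'\cdot\epsilon_1-\epsilon_2'\cdot\epsilon_2\right)\partial_x\;.\label{algebra}
\end{equation}
This is the supersymmetry algebra with $N=2d$ generators, and it closes without using any equation of motion. The relative sign depends on the real form. It is reversed on multiplying $u_2$, $\psi_2$ and $\epsilon_2$ by a commuting imaginary unit. The equations stay real, since conjugation by $\mathrm{diag}(1,1,1,-1)$ shows that they are invariant under a common change of sign of these variables.

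Next, for $k\ge1$, let $h_k$ be the $\Sigma$ component of $M_{4k}$ and let $S_k$ be the $\mathfrak s$ part of $M_{4k+1}$. Define
\[
\B_k=\left(\mu^{4k+2}M\right)_+-h_k\A-\mu\kappa(S_k)=\mu B_1+\mu^2B_2+\mu^3B_3+\cdots\;,
\]
where $+$ keeps the strictly positive powers. The expression $\B_{k,x}+[\B_k,\A]$ has only positive powers, and by (\ref{adm1}) it has none above $\mu^2$. It therefore equals
\[
\mu B_{1,x}+\mu^2\left(B_{2,x}+[B_1,\Psi_x]\right)\;.
\]
Our subtractions make $B_1\in\mathfrak f$ and remove the $\Sigma$ component of $B_2$. By (\ref{ff}), $\B_k$ is admissible, and it gives the local evolution equations
\begin{equation}
\Psi_{s_k}=B_1\;,\qquad U_{s_k}=\mathfrak b\hbox{ part of }B_2\;.\label{flows}
\end{equation}
At zero fields $\B_k=\mu^{4k+2}\Sigma$, which commutes with $\Sigma$ and with $\epsilon$. Hence these flows commute with each other and with (\ref{susy}). From (\ref{rec}), their linear parts are $4^{-k}\partial_x^{2k+1}$ on both fields.

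They are also Hamiltonian. Let $\simeq$ denote equality up to total $x$ derivatives. From (\ref{var}) and $\str(\Pi\,\delta\Pi)=0$,
\[
\delta E_k\simeq-\str\left(B_2\,\delta\Pi+B_3\,\delta\Psi_x\right)\;.
\]
Here $\str(B_2\delta\Pi)=\str(U_{s_k}\delta U_x)$. The $\mu^3$ term of (\ref{zc}) is $B_{3,x}=[\Pi,B_1]+[\Psi_x,B_2]$, and the part of it that pairs with $\mathfrak f$ is $2\Sigma\Psi_{s_k}$. So $E=E_k$ and $s=s_k$ satisfy
\begin{equation}
\delta E\simeq\str\left(U_{xs}\,\delta U+2\Sigma\Psi_s\,\delta\Psi\right)\;.\label{ham}
\end{equation}
With left derivatives for odd fields, this reads
\[
u_{1,s}=\frac12\partial^{-1}\frac{\delta E}{\delta u_1}\;,\qquad \psi_{1,s}=\frac14\frac{\delta E}{\delta\psi_1}\;,
\]
with the opposite signs for $u_2$ and $\psi_2$. The Hamiltonian operator is constant, so the Jacobi identity holds. The charges $\int E_k\,dx$ are in involution, since each is conserved by the flows of the others. They are independent because these flows have different linear parts.

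\section{Short Pulse Supersymmetric Extension: $N=2,4,8$}\label{poly}

We now allow negative powers of $\mu$. Set
\[
Z=\{U,\Psi\}\in\mathfrak s\;,\qquad H=\tfrac14\left(|u_1|^2+|u_2|^2\right)\;,\qquad Y=H\Psi_x+\tfrac14\{U_x,Z\}\in\mathfrak f\;,
\]
and take
\begin{equation}
\B=\frac{\Sigma}{4\mu^2}+\frac{\Psi\Sigma}{2\mu}+\frac12\left(U+\Psi^2\right)\Sigma+\mu\left(\frac12\Sigma Z+\frac14\{U_x,Z\}\right)+H\A\;.\label{B}
\end{equation}
The last bracket is $\kappa(\frac12\Sigma Z)$, so (\ref{adm1}) holds. To compute $\B_x+[\B,\A]$ we use
\[
U^2=2HI+\tfrac14(\str U^2)K\;,\qquad [X\Sigma,X']=-\{X,X'\}\Sigma\;,
\]
the second formula being valid whenever $X'$ anticommutes with $\Sigma$. The terms in $\mu^{-1}$, $\mu^0$ and $\mu^3$ vanish. The other two are
\begin{align*}
\mu:\quad&\Psi+Y_x+\tfrac12\Sigma\{\Psi_x,\Psi^2\}\;,\\
\mu^2:\quad&(1+qK)U+(HU_x)_x+\tfrac12\Sigma\left(\{\Psi_x,Z\}+\{U_x,\Psi^2\}\right)\\
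&\qquad+\left(Hq-\tfrac18\str U^2\right)_x\Gamma+[Y,\Psi_x]\;.
\end{align*}
At order $\mu$ the $\mathfrak s$ terms $\pm\frac12\Sigma Z_x$ have cancelled, and at order $\mu^2$ the terms $\pm H_x\Sigma$ have cancelled. By (\ref{ff}), $\B$ is admissible.

Equation (\ref{ff}) also gives $[\Psi,[\Psi,\Psi_x]]=0$, so that $(\Psi^3)_x=\frac32\{\Psi_x,\Psi^2\}$. The ZC condition is therefore equivalent to the polynomial system
\begin{equation}
\begin{aligned}
U_{xt}&=(1+qK)U+(HU_x)_x+\tfrac12\Sigma\left(\{\Psi_x,Z\}+\{U_x,\Psi^2\}\right)\;,\\[3pt]
\Psi_{xt}&=\Psi+\left(Y+\tfrac13\Sigma\Psi^3\right)_x\;.
\end{aligned}\label{main}
\end{equation}
In components,
\begin{equation}
\begin{aligned}
u_{1,xt}&=(1+q)u_1+(Hu_{1,x})_x+\tfrac12\psi_{2,x}(\bar u_2\psi_1+\bar\psi_2u_1)\\
&\quad+\tfrac12(u_1\bar\psi_1+\psi_2\bar u_2)\psi_{1,x}+\tfrac12\left(u_{1,x}\bar\psi_1\psi_1+\psi_2\bar\psi_2u_{1,x}\right)\;,\\[3pt]
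\psi_{1,xt}&=\psi_1+\Big[H\psi_{1,x}+\tfrac14u_{2,x}(\bar u_2\psi_1+\bar\psi_2u_1)\\
&\quad+\tfrac14(u_2\bar\psi_2+\psi_1\bar u_1)u_{1,x}+\tfrac13\psi_1\bar\psi_1\psi_1\Big]_x\;,
\end{aligned}\label{comp}
\end{equation}
together with the equations obtained by exchanging the labels $1$ and $2$, which changes the sign of $q$.

At zero fields (\ref{B}) is $\Sigma/4\mu^2$, and Section \ref{scheme} applies. {\it The system (\ref{main}) is invariant under the $N=2d$ supersymmetries (\ref{susy}), has the commuting symmetries (\ref{flows}), and conserves all the densities (\ref{Ek}).}

It also has the Hamiltonian form (\ref{ham}), with $\partial^{-1}$ formally skew-adjoint and
\begin{equation}
E=\str\left[\tfrac12U^2-\tfrac12HU_x^2+\Sigma\left(\partial^{-1}\Psi+Y\right)\Psi+\tfrac16\Psi^4\right]\;.\label{ESP}
\end{equation}
The first two terms give $(1+qK)U+(HU_x)_x$, because $\delta H=\frac14\str(KU\delta U)$. The terms with $\partial^{-1}\Psi$ and $\Psi^4$ give $\Psi_t=\partial^{-1}\Psi+\frac13\Sigma\Psi^3+\cdots$ directly. For the rest, put $X=U+\Psi$. Since $X$ anticommutes with $\Sigma$,
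\[
\delta\str\left(\Sigma X_xX^3\right)\simeq2\str\left(\Sigma\{X_x,X^2\}\delta X\right)\;.
\]
Let $W$ be the part of $\frac14\str(\Sigma X_xX^3)$ that is quadratic in both $U$ and $\Psi$. Using $\{\Psi_x,U^2\}=4H\Psi_x$, we find
\[
\delta W\simeq\str\left[\tfrac12\Sigma\left(\{\Psi_x,Z\}+\{U_x,\Psi^2\}\right)\delta U+2\Sigma Y\delta\Psi\right]\;.
\]
These are the remaining terms of (\ref{main}), and Euler's identity in $\Psi$ gives $W\simeq\str(\Sigma Y\Psi)$. This proves (\ref{ESP}).

Let us identify the bosonic limits. For $\F=\mathbb R$, $u_1=u-v$ and $u_2=u+v$, we have $q=u_xv_x$ and recover Feng's system (\ref{Feng}). For any $\F$, setting $u_1=u_2$ gives (\ref{SP}). Thus the $N=4$ system contains the complex SP equation and the $N=8$ system contains the coupled complex one. Setting $u_2=0$ gives
\[
u_{xt}=u+\tfrac14\left(|u|^2u_{xx}+u_x\bar uu_x\right)\;,
\]
which for $\F=\mathbb R,\mathbb C$ is the modified SP equation \cite{Sak16,Mat16}, up to scaling.

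\section{Short Pulse and Elastic Beam Extensions: $N=1,2,4$}\label{minimal}

We now look for extensions whose bosonic limit is exactly (\ref{SP}) or (\ref{EB}). Set $u_2=\psi_2=\epsilon_2=0$ and drop the label $1$. The matrices $\A$, $M$ and all the $\B$ split into a $3\times3$ and a $1\times1$ block, so every flow preserves this reduction. There remain the $N=d$ supersymmetries
\[
\delta u=\epsilon\psi\;,\qquad \delta\psi=\tfrac12\bar\epsilon u_x\;.
\]
The reduced system extends the modified SP equation. We shall turn it into an extension of (\ref{SP}) by a reciprocal transformation with the density
\begin{equation}
\varrho=1+q+\langle\Psi_x,\Psi\rangle=1-\tfrac14|u_x|^2+\tfrac12\psi\cdot\psi_x\;.\label{rho}
\end{equation}

First we need its fluxes. The $\Gamma$ part of (\ref{zc}) has the form $q_s=\beta_x+2\langle Y_s,\Psi_x\rangle$, and so
\[
\varrho_s=\left(\beta+\langle\Psi_s,\Psi\rangle\right)_x+2\langle\Psi_x,\Psi_s-Y_s\rangle\;.
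\]
For (\ref{susy}) and (\ref{flows}), $Y_s$ stands for $\Psi_s$, and $\beta$ is the $\Gamma$ component of the $\mu^2$ coefficient of $\B$. Then $\varrho_s=\sigma_x$ with
\begin{equation}
\sigma=\beta+\tfrac12\psi\cdot\psi_s\;.\label{sigmaloc}
\end{equation}
For the SP flow, $Y_s$ stands for $Y$ and $\beta=Hq-\frac18\str U^2$. The matrix $R=\Psi_t-Y-\frac13\Sigma\Psi^3$ satisfies $R_x=\Psi$. Hence $\langle\Psi_x,R\rangle=\langle\Psi,R\rangle_x$, and also $\langle\Psi_x,\Sigma\Psi^3\rangle=-\frac1{16}(\str\Psi^4)_x$. We obtain the flux
\begin{align}
\sigma&=Hq-\tfrac18\str U^2+\langle2Y-\Psi_t,\Psi\rangle+\tfrac18\str\Psi^4\notag\\
&=H(q-1+\psi\cdot\psi_x)-\tfrac12\psi\cdot\psi_t+\tfrac14\re\left[(\bar uu_x+\bar\psi\psi)\bar\psi\psi\right]\;.\label{sigmaSP}
\end{align}

In the region $|u_x|<2$, define a new space variable by $dz=\varrho\,dx+\sigma\,ds$. Then $\partial_x=\varrho\,\partial_z$, and the flow at fixed $z$ is $\hat\partial_s=\partial_s-\sigma\partial_z$. Solving (\ref{rho}) for $\varrho$ gives
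\begin{equation}
\varrho=\frac{2}{e+\sqrt{e^2+|u_z|^2}}\;,\qquad e=1-\tfrac12\psi\cdot\psi_z\;.\label{rhoz}
\end{equation}
So the change from $x$ derivatives to $z$ derivatives is invertible, and it covers all values of $u_z$.

This change preserves the algebra of flows. If $[\partial_s,\partial_{s'}]=c\,\partial_x$, a direct computation gives
\[
[\hat\partial_s,\hat\partial_{s'}]=\left(c\varrho-\partial_s\sigma'+\partial_{s'}\sigma\right)\partial_z\;.
\]
The function $\partial_s\sigma'-\partial_{s'}\sigma$ is local, because the terms in $\psi_t$ cancel when one of the flows is the SP flow. Its $x$ derivative is $c\varrho_x$ and it vanishes at zero fields, so it equals $c(\varrho-1)$. Therefore $[\hat\partial_s,\hat\partial_{s'}]=c\,\partial_z$. In particular, the transformations
\begin{equation}
\hat\delta u=\epsilon\psi+\tfrac14\varrho\left[(\bar\epsilon u_z)\cdot\psi\right]u_z\;,\qquad
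\hat\delta\psi=\tfrac12\varrho\,\bar\epsilon u_z+\tfrac14\varrho\left[(\bar\epsilon u_z)\cdot\psi\right]\psi_z\label{susyz}
\end{equation}
close on $(\epsilon'\cdot\epsilon)\partial_z$ and are symmetries of all the transformed flows. The $E_k/\varrho$ are independent conserved densities of these flows.

Let us write the SP flow, calling its time $\tau$. With $w=H\varrho-\sigma$ we have $\partial_t-H\partial_x=\partial_\tau-w\partial_z$. Equation (\ref{sigmaSP}) then gives
\begin{equation}
w=\frac{2|u|^2+2\,\psi\cdot\psi_\tau-\re\left[(\varrho\,\bar uu_z+\bar\psi\psi)\bar\psi\psi\right]}{4+2\,\psi\cdot\psi_z}\;.\label{w}
\end{equation}
Divide (\ref{comp}) by $\varrho$, and use $(1+q)/\varrho=e$ and $\bar\psi\psi_z-\psi\cdot\psi_z=\frac12(\bar\psi\psi)_z$. We obtain {\it the SP equation with $N=d$ supersymmetries},
\begin{equation}
\begin{aligned}
u_{z\tau}&=u+(wu_z)_z+\tfrac14u(\bar\psi\psi)_z+\tfrac12u_z\bar\psi\psi\;,\\[3pt]
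\psi_{z\tau}&=\varrho^{-1}\psi+\left(w\psi_z+\tfrac14\varrho\,\psi\bar uu_z+\tfrac13\psi\bar\psi\psi\right)_z\;.
\end{aligned}\label{minSP}
\end{equation}
For $\psi=0$ we have $w=\frac12|u|^2$, and (\ref{minSP}) is exactly (\ref{SP}).

The transformation can be reversed on every solution of (\ref{minSP}). The mixed derivatives on the right-hand side have nilpotent coefficients, so the system can be solved for $u_{z\tau}$ and $\psi_{z\tau}$. After their elimination, the closure condition for $dx=\varrho^{-1}(dz-\sigma d\tau)$ involves only the fields, their $z$ derivatives and $\psi_\tau$. These correspond invertibly to the fields, their $x$ derivatives and $\psi_t$, which (\ref{main}) leaves unconstrained. Since the condition holds for (\ref{main}), it holds identically.

The ZC pair of (\ref{minSP}) is $\hat\A=\A/\varrho$ and $\hat\B=\B-\sigma\hat\A$. Add $\mu^2(1-q)I$ to $\A$, including inside the term $H\A$ of (\ref{B}). The $1\times1$ block is then constant, so the central term in (\ref{zc}) vanishes. With $p=\frac12\varrho|u_z|^2$, the $3\times3$ blocks
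\begin{align*}
\hat\A&=\begin{pmatrix}2\mu^2/\varrho&\mu^2u_z&0\\ \mu^2\bar u_z&\mu^2p&\mu\bar\psi_z\\0&\mu\psi_z&\mu^2(p+2/\varrho)\end{pmatrix}\;,\\[5pt]
\hat\B&=w\hat\A+\frac14\begin{pmatrix}\mu^{-2}&-2u&2\mu u\bar\psi\\2\bar u&-\mu^{-2}-2\bar\psi\psi&(2\mu^{-1}+\mu\varrho\,\bar u_zu)\bar\psi\\2\mu\psi\bar u&\psi(\mu\varrho\,\bar uu_z-2\mu^{-1})&\mu^{-2}+2\psi\bar\psi\end{pmatrix}
\end{align*}
satisfy $\hat\A_\tau-\hat\B_z+[\hat\A,\hat\B]=0$ exactly. The $(1,2)$ and $(3,2)$ entries of this condition are the equations (\ref{minSP}).

We turn to the EB flow, which we obtain from $E_1$. Put
\[
a=\tfrac12u_x\;,\qquad n=1+|a|^2\;,\qquad \xi=\psi_x\;,\qquad \nu=\bar\xi\xi\;.
\]
Shift $\A$ as above, and normalize the second column of $g$ to $(f,1,\mu^{-1}\chi,0)^T$. Let $\gamma=\mathbb L_{22}$. Since $\str\mathbb L\simeq0$ and $\mathbb L_{44}=0$, we have $\str(\Sigma\mathbb L)\simeq-2\re\gamma$. The second column of $\A g-g_x=g\mathbb L$ gives
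\[
f=-a+\frac{f_x+f\gamma}{2\mu^2}\;,\qquad n\chi=-\frac\xi2+\frac{\chi_x+\chi\gamma}{2\mu^2}\;,\qquad \gamma=\bar a(f_x+f\gamma)+\bar\xi\chi\;.
\]
Expanding in powers of $(2\mu^2)^{-1}$,
\begin{gather*}
\chi_0=-\frac{\xi}{2n}\;,\qquad \gamma_0=-\frac{\bar aa_x}{n}-\frac{\nu}{2n^2}\;,\qquad f_1=-\frac{a_x}{n}+\frac{a\nu}{2n^2}\;,\\
\gamma_1=\frac{\bar a}{n}\left(f_{1,x}+f_1\gamma_0\right)+\frac{\bar\xi}{n^2}\left(\chi_{0,x}+\chi_0\gamma_0\right)\;.
\end{gather*}
Now $E_1\simeq\re\gamma_1$. Integrating the first term by parts, with $(\bar a/n)_x=(\bar a_x-\bar aa_x\bar a)/n^2$ and $\bar\nu=-\nu$, we may take
\begin{equation}
E_1=\frac{2|a_x|^2-\xi\cdot\xi_x}{2n^3}+\frac{3\re(\nu\bar aa_x)}{2n^4}+\frac{(1-|a|^2)\nu^2}{4n^5}\;.\label{E1}
\end{equation}
For $\partial_s=4\partial_{s_1}$, equation (\ref{ham}) gives
\begin{equation}
u_s=-\frac{\delta E_1}{\delta a}\;,\qquad \psi_s=-\left(\frac{\delta E_1}{\delta\xi}\right)_x\;.\label{EBx}
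\end{equation}
The function $\beta$ is fixed by $\beta_x=-a\cdot u_{sx}-\xi\cdot\psi_s$ and by its vanishing at zero fields. Since $E_1$ is a first order Lagrangian in $a$ and $\xi$,
\[
a_x\cdot\frac{\delta E_1}{\delta a}+\xi_x\cdot\frac{\delta E_1}{\delta\xi}=\left(\frac{(1-|a|^2)\nu^2}{4n^5}-\frac{|a_x|^2}{n^3}\right)_x\;.
\]
Hence (\ref{sigmaloc}) becomes
\[
\sigma=\frac{|a_x|^2}{n^3}-\frac{(1-|a|^2)\nu^2}{4n^5}-a\cdot u_s+\xi\cdot\frac{\delta E_1}{\delta\xi}+\frac12\psi\cdot\psi_s\;.
\]
Calling the time $\tau$ again, {\it the EB equation with $N=d$ supersymmetries} is
\begin{equation}
u_\tau=u_s-\sigma u_z\;,\qquad \psi_\tau=\psi_s-\sigma\psi_z\;,\label{minEB}
\end{equation}
with $\partial_x=\varrho\,\partial_z$ and $\varrho$ given by (\ref{rhoz}). It is a local evolution system, with ZC pair $(\hat\A,\,4\B_1-\sigma\hat\A)$, and it is a symmetry of (\ref{minSP}).

To find its bosonic limit, set $\psi=0$ and $P=a_x/n^3$. Then $\varrho=1-|a|^2$, $u_z=2a/\varrho$ and $u_s=2P_x+6|a_x|^2a/n^4$, so that
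\[
\varrho\,u_\tau=\varrho\,u_s-2\sigma a=\left[2\varrho P+4(a\cdot P)a\right]_x\;.
\]
We also have $u_{zz}=\varrho^{-3}[2\varrho a_x+4(a\cdot a_x)a]$ and $1+|u_z|^2=n^2/\varrho^2$. The bracket is therefore $u_{zz}(1+|u_z|^2)^{-3/2}$, and we recover (\ref{EB}).

For $\F=\mathbb C$ all these identities remain valid when barred and unbarred fields are independent. We then get $N=2$ extensions of the two-component SP and EB equations, with two bosons and two fermions as in \cite{Bru17}.

\section{Superspace Equations: $N=1$}\label{superspace}

Take $\F=\mathbb R$, and put $r=(1+u_z^2)^{1/2}$, $\alpha=u_z/(1+r)$ and $T=\partial_\tau-\frac12u^2\partial_z$. Since $\psi^2=0$,
\begin{equation}
\varrho=(1-\alpha^2)\left(1+\frac{\psi\psi_z}{2r}\right)\;,\qquad a=\alpha\left(1+\frac{\psi\psi_z}{2r}\right)\;,\qquad w=\frac12u^2+\frac12\psi T\psi\;.\label{real}
\end{equation}
The system (\ref{minSP}) is $\mathcal E_u=\mathcal E_\psi=0$, where
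\[
\mathcal E_u=(u_\tau-wu_z)_z-u\;,\qquad \mathcal E_\psi=\left(\psi_\tau-w\psi_z-\tfrac12u\alpha\psi\right)_z-\tfrac12(1+r)\psi\;.
\]
The supersymmetry (\ref{susyz}) is $\hat\delta=\epsilon Q$, with
\[
Qu=\tfrac12(1+r)\psi\;,\qquad Q\psi=\alpha+\frac{u_z}{2r}\psi\psi_z\;,\qquad Q^2=\tfrac12\partial_z\;.
\]
It acts linearly on the pair $u$, $Qu$, which we collect in the superfield $\Phi=u+\sqrt2\,\theta\,Qu$. Replacing $u$ by $\Phi$ and $\sqrt2\,Qu$ by $D\Phi$ turns any differential expression $\mathcal E$ into $\mathcal E+\sqrt2\,\theta\,Q\mathcal E$. Now
\[
\tfrac12\psi T\psi=\frac{2\,Qu\;T(Qu)}{(1+r)^2}\;,
\]
so this replacement turns $\mathcal E_u=0$ into (\ref{susySP}), written in the variables $z,\tau$.

It remains to see that the $\theta$ component is the fermionic equation. Using $d\alpha/du_z=1/[r(1+r)]$, we find
\begin{gather*}
Q(u_\tau-wu_z)=T\psi-\frac{1+r}2uu_z\psi+\frac{(r+2)\alpha}{2r}\psi Tu_z+\frac{2+r-r^2}{4r}\psi\psi_zT\psi\;,\\
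\psi Tu_z=\psi\,\mathcal E_u+r^2u\psi+\tfrac12u_z\psi\psi_zT\psi\;.
\end{gather*}
Combining the two,
\[
Q\mathcal E_u=\mathcal E_\psi+\left[\frac{(r+2)\alpha}{2r}\,\psi\,\mathcal E_u\right]_z\;.
\]
Thus (\ref{susySP}) is equivalent to the real case of (\ref{minSP}). This is also a direct check of its supersymmetry.

For the EB flow, (\ref{EBx}) reads
\[
u_s=\frac{2a_{xx}}{n^3}-\frac{6aa_x^2+3a\xi\xi_x}{n^4}\;,\qquad \psi_s=\left(\frac{\xi_x}{n^3}-\frac{3aa_x\xi}{n^4}\right)_x\;,
\]
and $\sigma=(a_x^2-\xi\xi_x)/n^3-au_s+\frac12\psi\psi_s$. Therefore
\[
\varrho\,u_\tau=\varrho\,u_s-2a\sigma=\left[\frac{2a_x}{n^2}-\frac{a\psi\psi_{xx}}{n^3}+\frac{(1+4a^2)a_x\psi\psi_x}{n^4}\right]_x\;.
\]
On substituting (\ref{real}), the terms in $\psi\psi_{zz}$ inside the bracket cancel and we are left with
\[
u_\tau=\left[\frac{u_{zz}}{r^3}+\frac{3(1+r)}{4r^5}u_{zz}\psi\psi_z\right]_z\;.
\]
Since $Q$ commutes with the flow, applying it gives the equation for $Qu$, and hence for $\psi$. The two together are (\ref{susyEB}).

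Finally we prove that the SP extensions are not trivial in disguise. Let $\eta_1,\dots,\eta_4$ be odd constants, $\zeta=\eta_3\eta_4$, and $k,l$ nonzero real numbers. Take
\[
\psi=\eta_1\exp(lz+\tau/l)+\eta_2\exp(-lz-\tau/l)\;,\qquad u=\zeta\exp(kz+\omega\tau)\;.
\]
Terms quadratic in $u$ or cubic in $\psi$ vanish, and $w=-\eta_1\eta_2/l$. These real fields therefore solve (\ref{minSP}) exactly, for each $\F$, provided that
\begin{equation}
k\omega=1-\frac{k^2}{l}\,\eta_1\eta_2\;.\label{shift}
\end{equation}
Suppose that a substitution $\tilde u=u+\cdots$ took all solutions of (\ref{minSP}) to solutions of (\ref{SP}). Here the dots are even nonlinear terms in the fields and their $z$ and $\tau$ derivatives, with constant coefficients. On our solution every fermion bilinear is a constant multiple of $\eta_1\eta_2$, so
\[
\tilde u=c_0\,\eta_1\eta_2+\zeta(1+c_1\eta_1\eta_2)\exp(kz+\omega\tau)
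\]
with constants $c_0$ and $c_1$. Cubic terms in $\tilde u$ vanish, and (\ref{SP}) would require $\zeta(k\omega-1)=0$. This contradicts (\ref{shift}), so no such substitution exists.

\section{Conclusions}\label{concl}

We have constructed the supersymmetric SP equation asked for in \cite{Bru17}, equation (\ref{susySP}), and its EB symmetry (\ref{susyEB}). They are the real cases of (\ref{minSP}) and (\ref{minEB}), which extend the real, complex and coupled complex equations with $N=1$, $2$ and $4$ supersymmetries. These in turn follow, by a reduction and a reciprocal transformation, from the polynomial systems (\ref{main}) with $N=2$, $4$ and $8$. All the equations have a ZC representation and infinitely many local conservation laws and commuting symmetries. The polynomial systems are Hamiltonian, with charges in involution.

We have not derived a second Hamiltonian structure for (\ref{main}), a Hamiltonian form for (\ref{minSP}), or soliton solutions. The bosonic SP equation is related to the sine-Gordon equation \cite{SS}. By analogy we expect (\ref{main}) to be related, through a nonlocal change of variables, to the reduced superstring models of \cite{GT}. That relation is neither proved nor used here.

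\begin{thebibliography}{99}
\bibitem{Kup} B. A. Kupershmidt, Phys. Lett. A {\bf 102} (1984) 213.
\bibitem{MR} Yu. I. Manin and A. O. Radul, Commun. Math. Phys. {\bf 98} (1985) 65.
\bibitem{Mathieu} P. Mathieu, J. Math. Phys. {\bf 29} (1988) 2499.
\bibitem{Becker} K. Becker and M. Becker, Mod. Phys. Lett. A {\bf 8} (1993) 1205.
\bibitem{Rabello} M. L. Rabelo, Stud. Appl. Math. {\bf 81} (1989) 221.
\bibitem{SW} T. Sch\"afer and C. E. Wayne, Physica D {\bf 196} (2004) 90.
\bibitem{SS} A. Sakovich and S. Sakovich, J. Phys. Soc. Jpn. {\bf 74} (2005) 239.
\bibitem{WKI} M. Wadati, K. Konno and Y. H. Ichikawa, J. Phys. Soc. Jpn. {\bf 47} (1979) 1698.
\bibitem{Bru05} J. C. Brunelli, J. Math. Phys. {\bf 46} (2005) 123507.
\bibitem{Feng15} B.-F. Feng, Physica D {\bf 297} (2015) 62.
\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, SIGMA {\bf 6} (2010) 055.
\bibitem{Mat11} Y. Matsuno, J. Math. Phys. {\bf 52} (2011) 123702.
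\bibitem{Feng12} B.-F. Feng, J. Phys. A {\bf 45} (2012) 085202.
\bibitem{Sak16} S. Sakovich, Commun. Nonlinear Sci. Numer. Simul. {\bf 39} (2016) 21.
\bibitem{Mat16} Y. Matsuno, Integrable multi-component generalization of a modified short pulse equation, arXiv:1607.01079.
\bibitem{Bru17} J. C. Brunelli, Super extensions of the short pulse equation, arXiv:1709.01369.
\bibitem{LiLi} X. Li and L. Li, Adv. Math. Phys. {\bf 2020} (2020) 6838731.
\bibitem{AGZ} H. Aratyn, J. F. Gomes and A. H. Zimerman, Supersymmetry and the KdV equations for integrable hierarchies with a half-integer gradation, arXiv:hep-th/0309099.
\bibitem{GT} M. Grigoriev and A. A. Tseytlin, Pohlmeyer reduction of $AdS_5\times S^5$ superstring sigma model, arXiv:0711.0155; On reduced models for superstrings on $AdS_n\times S^n$, arXiv:0806.2623.
\bibitem{Schmidtt} D. M. Schmidtt, Supersymmetry flows, semi-symmetric space sine-Gordon models and the Pohlmeyer reduction, arXiv:1012.4713.
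\bibitem{GI} M. Goykhman and E. Ivanov, Worldsheet supersymmetry of Pohlmeyer-reduced $AdS_n\times S^n$ superstrings, arXiv:1104.0706.
\bibitem{HM} T. J. Hollowood and J. L. Miramontes, The $AdS_5\times S^5$ semi-symmetric space sine-Gordon theory, arXiv:1104.2429.
\bibitem{AF} G. Arutyunov and S. Frolov, J. Phys. A {\bf 42} (2009) 254003.
\bibitem{LPT} Q. P. Liu, Z. Popowicz and K. Tian, Supersymmetric reciprocal transformation and its applications, arXiv:1002.1769.
\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, J. Sov. Math. {\bf 30} (1985) 1975.
\end{thebibliography}

\end{document}
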